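\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\un}[1]{\underline{#1}}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\bW}{\overline{W}}

\title{Connections and curvings on lifting bundle gerbes \\ of arbitrary degree}
\author{Claude}
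\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A smooth circle-valued $n$-cocycle on a Lie group poses a lifting problem for principal bundles, whose obstruction is a bundle $(n-1)$-gerbe. We extend the splittings of Brylinski and Gomi from $n=2$ to every $n$. A connection and a splitting determine a connection and a curving on the gerbe, and the resulting Deligne class is the obstruction to the geometric lifting problem. No adjustment or invariant polynomial is needed: in the finite dimensional and nuclear Fr\'echet settings, splittings exist for every cocycle. We also prove that every natural construction extending the one for flat bundles has this form, and that for large groups it yields all differential refinements of the obstruction.
\end{abstract}


\section{Introduction}

Let $\Gamma$ be a Lie group and $B$ a principal $\Gamma$-bundle over $X$. A central extension of $\Gamma$ by the circle $\T$ gives rise to Murray's lifting bundle gerbe \cite{Mu}, which is trivial exactly when $B$ lifts to the extension. Brylinski \cite{B1} refined the obstruction to a Deligne class by choosing a connection $\theta$ on $B$ and a \textit{splitting} of the extension of adjoint bundles. Gomi \cite{Go} built from these data a connection and a curving on the lifting bundle gerbe, and proved that their Deligne class is Brylinski's. Waldorf \cite{W1} strengthened this to an equivalence of categories, with arbitrary scalar curvature. These results hold for every central extension.

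Central extensions are described by smooth 2-cocycles. A smooth $n$-cocycle describes an extension of $\Gamma$ by a higher circle group, and the obstruction to lifting becomes a bundle $(n-1)$-gerbe. For $n \ge 3$ the known geometric lifting theory needs a hypothesis on the cocycle. When $n=3$ the obstruction is the Chern-Simons 2-gerbe \cite{CJMSW, N-W}. T\'ellez-Dom\'{\i}nguez \cite{Te} and Waldorf \cite{W3} proved the analogue of Gomi's theorem for extensions which carry an \textit{adjustment} \cite{RSW}. This requires the Lie algebra 3-cocycle to come from an invariant symmetric bilinear form \cite{L-W}. In higher degrees, Fiorenza, Schreiber and Stasheff \cite{FSS} start from a Lie algebra cocycle which transgresses to an invariant polynomial. Higher connections have also been defined without such data, but they are either fake-flat \cite{BMNS} or have additional curvature components on overlaps \cite{BJ}.

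In this paper we remove the hypothesis. We define splittings for any smooth $n$-cocycle, and prove that they exist whenever $X$ and $\Gamma$ are finite dimensional or nuclear Fr\'echet manifolds (Theorem \ref{thm_exist}). A splitting does not depend on $\theta$. Together with $\theta$ it gives a connection and a curving on the lifting gerbe, whose Deligne class is the obstruction to lifting with prescribed scalar curvature (Theorems \ref{thm_construct} and \ref{thm_main}). For $n=2$ we recover Gomi's formulas and his theorem. For $n=3$ a splitting plays the role of an adjustment which may vary over $B$.

\smallskip

We prove two converses, which to our knowledge are new even for $n=2$. First, splittings correspond bijectively to the natural constructions of a connection and a curving which agree with the canonical one on flat bundles (Theorem \ref{thm_unique}). The constructions which use $\theta$ alone, as the Chern-Simons constructions do, come from \textit{constant} splittings, and these need not exist. Secondly, if $\dim X = d$ and $\dim \Gamma \ge d(d+1)/2$, then every Deligne class refining the topological obstruction is obtained (Theorem \ref{thm_realize}). In particular, every bundle gerbe with connection and curving on a finite dimensional manifold has the Deligne class of one of Gomi's.

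\smallskip

Several of our tools are borrowed. The double complex of Section \ref{sec_lift} is a relative of Getzler's model for equivariant cohomology \cite{Ge}. We differentiate cocycles by the homotopy method for the van Est map \cite{L-M, Me-S}, and the description of natural differential forms is due, in finite dimensions, to Freed and Hopkins \cite{F-H}. As in \cite{W2, Te}, we define a connection on a higher lifting by abelian data trivializing a Deligne cocycle. The work therefore lies in producing that cocycle and showing that its form is forced. We do not translate the definition into the language of crossed modules, which is done in the adjusted case in \cite{Te, W3}.

As examples, we show that familiar structures give splittings for all cocycles of all degrees. These are a reduction to a maximal compact subgroup, and, for loop groups, a Higgs field of Murray and Stevenson \cite{Mu-S}. We also compute the Deligne class for cocycles arising from affine actions, and exhibit in each degree a cocycle with no constant splitting.

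\medskip

Section \ref{sec_deligne} fixes conventions on Deligne cohomology. Section \ref{sec_lift} introduces the lifting problems, splittings and scalar curvature. Section \ref{sec_gerbe} describes the model of higher bundle gerbes which we use. The theorems are proved in Section \ref{sec_main}, and the examples occupy Section \ref{sec_example}.


\section{Deligne cohomology groups}
\label{sec_deligne}

All manifolds and Lie groups are metrizable and modelled on Fr\'echet spaces, and the base $X$ admits smooth partitions of unity. We call a manifold \textit{nuclear} if its model spaces are nuclear. Finite dimensional manifolds, their loop spaces, and gauge and diffeomorphism groups of compact manifolds are nuclear. Every nuclear manifold admits smooth partitions of unity \cite[\S 16]{K-M}. Differential forms take values in $\ii\R$ unless otherwise stated, and $n \ge 2$ is an integer.

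\begin{dfn}[\cite{B1}]
The \textit{Deligne cohomology groups} of $X$ are the hypercohomology groups $H^m(X, \F^n)$ of
$$
\F^n = \big( \, \un{\T} \xrightarrow{d\log} \ii\un{\Omega}^1 \xrightarrow{d} \cdots \xrightarrow{d} \ii\un{\Omega}^n \, \big).
$$
\end{dfn}

Let $X_\bullet$ be a simplicial manifold with faces $\partial_i$. A \textit{cochain} of degree $m$ is a sequence $w = (w^0, \ldots, w^m)$, where $w^0 : X_m \to \T$ is smooth and $w^k$ is a $k$-form on $X_{m-k}$. On $X_p$ we put
$$
\delta = \sum_i (-1)^i \partial_i^*, \qquad d' = (-1)^p d, \qquad D = \delta + d'.
$$
In such formulas $\T$ is written additively and $dw^0$ means $d \log w^0$. We have $\delta d' = -d'\delta$ and $D^2 = 0$. A cochain $w$ of degree $n$ is a \textit{Deligne cocycle} if the components of $Dw$ of form degree at most $n$ vanish. For the nerve of an open cover this is the usual notion of a \v{C}ech cocycle of $\F^n$.

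\begin{thm}[\cite{B1}] \label{thm_deligne}
The group $H^m(X, \F^n)$ is the direct limit of the \v{C}ech cohomology groups of open covers. The sequence
$$
\ii\Omega^n(X) \longrightarrow H^n(X, \F^n) \longrightarrow H^n(X, \un{\T}) \longrightarrow 0
$$
is exact, where the first map sends $\rho$ to the class $[\rho]$ of $(0, \ldots, 0, \rho)$.
\end{thm}

\begin{dfn}
A simplicial manifold $X_\bullet$ over $X$ is a \textit{hypercover} if, for every germ of a smooth map to $X$, the germs of its lifts to the $X_p$ form a contractible Kan complex. That is, lifts to $X_0$ exist and every boundary of a simplex can be filled. A \textit{system of sections} of $X_\bullet$ consists of an open cover $\{U_\alpha\}$ of $X$ and sections
$$
s_{\alpha_0 \ldots \alpha_p} : U_{\alpha_0 \ldots \alpha_p} = U_{\alpha_0} \cap \cdots \cap U_{\alpha_p} \longrightarrow X_p, \qquad p \le n+1,
$$
which are compatible with the faces.
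\end{dfn}

\begin{lem}
Every hypercover has a system of sections.
\end{lem}

\begin{proof}
Sections of $X_0$ exist locally. Suppose that the sections are given in degrees less than $p$ on a locally finite cover, and take an open cover $\{U'_\alpha\}$ with $\overline{U'_\alpha} \subset U_\alpha$. Each $x \in X$ has an open neighborhood $V_x$ with two properties: $V_x$ meets $U'_\alpha$ only if $x \in U_\alpha$, and for each $U_{\alpha_0 \ldots \alpha_p}$ containing $x$ the prescribed boundary can be filled over $V_x$. On the refinement $\{V_x \cap U'_\alpha\}$, indexed by the pairs $(x,\alpha)$, we use on each intersection the filler belonging to its first index.
\end{proof}


\section{Lifting problems}
\label{sec_lift}

Let $\Gamma$ be a Lie group with Lie algebra $\g$ and Maurer-Cartan form $\mu$. For a $\g$-valued 1-form $\theta$ and a $\Gamma$-valued function $g$ we write $F_\theta = d\theta + \frac12[\theta,\theta]$ and $\theta^g = \Ad_{g^{-1}}\theta + g^*\mu$. The nerve $N\Gamma$ has $N\Gamma_p = \Gamma^p$, with coordinates $g_1, \ldots, g_p$.

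\begin{dfn}
A \textit{cover} of $N\Gamma$ is a simplicial manifold $Y_\bullet$ with $Y_0$ a point, together with a simplicial map $Y_\bullet \to N\Gamma$ which is a local diffeomorphism in each degree, such that every lift of the boundary of a simplex of $N\Gamma$ extends to a lift of the simplex. A \textit{smooth $n$-cocycle} on $\Gamma$ is a smooth map $c : Y_n \to \T$ with $\delta c = 0$.
\end{dfn}

By \cite[Theorem 1.1(a) and \S 4.1]{Tu}, such cocycles represent all classes in the differentiable cohomology group $H^n(N\Gamma, \un{\T})$ of \cite{B2}. For $n=2$ they describe central extensions of Lie groups, and for $n=3$ central extensions of smooth 2-groups \cite{S}. We fix $Y_\bullet$ and $c$.

If $\Gamma$ acts on a manifold $Q$ from the right, then $Q_p = Q \times Y_p$ is a simplicial manifold, with $\partial_0(a,y) = (ag_1, \partial_0 y)$ and $\partial_i(a,y) = (a, \partial_i y)$ for $i > 0$. For a principal $\Gamma$-bundle $\pi : B \to X$, the simplicial manifold $B_\bullet$ is a hypercover of $X$. Indeed, the vertices of a boundary determine a germ of a map to $\Gamma^p$. We lift its value at the base point to $Y_p$ with the prescribed faces, and extend the lift by the local inverse of $Y_p \to \Gamma^p$. The faces are correct as germs by uniqueness of local lifts.

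\begin{dfn}
A \textit{lifting} of $B$ consists of a system of sections $s$ of $B_\bullet$ and a $\T$-valued \v{C}ech $(n-1)$-cochain $h$ such that $\delta h = s^*c$.
\end{dfn}

These are the transition data of a principal bundle for the extension defined by $c$. To describe connections on it, we need forms which depend on a variable connection.

\begin{dfn}
A \textit{Weil form} of degree $k$ on a manifold $M$ assigns to each map $f : S \to M$ and each $\theta \in \Omega^1(S;\g)$ a $k$-form on $S$ by a formula
$$
w(f,\theta) = \sum_{r+j+2q=k} w_{r,j,q}(f; \underbrace{df, \ldots, df}_{r}; \underbrace{\theta, \ldots, \theta}_{j}; \underbrace{F_\theta, \ldots, F_\theta}_{q}).
$$
Here $w_{r,j,q}$ is a smooth function on $TM^{\oplus r} \times \g^j \times \g^q$ which is multilinear, alternating in each of the first two groups of variables and symmetric in the third. We denote the space of Weil forms by $W^k(M)$, and the subspace of those with no terms having $q=0$ by $W^k_+(M)$.
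\end{dfn}

For finite dimensional $M$ and $\Gamma$ the next lemma is due to Freed and Hopkins \cite{F-H}. We give a proof which covers the Fr\'echet case.

\begin{lem} \label{lem_natural}
Suppose that a $k$-form $w(f,\theta)$ on $S$ is given for all finite dimensional $S$, all $f : S \to M$ and all $\theta \in \Omega^1(S;\g)$, compatibly with pull-backs in $S$. Then $w$ is a Weil form, and its coefficients are unique. It lies in $W^k_+(M)$ if and only if $w(f, \gamma^*\mu) = 0$ for all $f$ and all $\gamma : S \to \Gamma$.
\end{lem}

\begin{proof}
We begin with uniqueness. At the origin of $\R^k$ we can prescribe $df$, $\theta$ and $F_\theta$ independently. Let $df$ involve only the first $r$ coordinates, let $\theta$ involve only the next $j$, and let $F_\theta$ be a sum of terms on $q$ disjoint pairs of the remaining ones. Then $w(f,\theta)$ at the origin is a fixed non-zero multiple of an arbitrary value of $w_{r,j,q}$. When $q=0$ we may take $\theta = \gamma^*\mu$, which also proves the last assertion.

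By uniqueness, it suffices to prove existence in a chart of $M$. The rule $w$ is determined by the function $\phi(f,\theta) = w(f,\theta)_0(e_1, \ldots, e_k)$ of germs at $0 \in \R^k$. This function is smooth on finite dimensional smooth families, as we see by applying $w$ on the product of $\R^k$ with the parameter space. For $r_t(x) = (t_1x_1, \ldots, t_kx_k)$ we have $\phi(r_t^*(f,\theta)) = t_1 \cdots t_k \, \phi(f,\theta)$. Let
$$
\bar{f} = \sum_I f_I x^I, \qquad \bar{\theta} = \sum_{I} \sum_{i \notin I} \theta_{I,i} \, x^I dx_i \qquad (I \subset \{1, \ldots, k\})
$$
be the parts of the Taylor series in which no index is repeated. Taylor's formula gives $r_t^*(f,\theta) = r_t^*(\bar f, \bar\theta) + \sum_i t_i^2 R_i(t)$ with smooth families $R_i$. The function $\psi(t,u) = \phi(r_t^*(\bar f,\bar\theta) + \sum_i u_i R_i(t))$ is smooth, so $\psi(t,(t_i^2)) - \psi(t,0)$ lies in the ideal generated by the $t_i^2$. Hence
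$$
\phi(f,\theta) = \frac{\partial^k}{\partial t_1 \cdots \partial t_k}\bigg|_{t=0} \phi(r_t^*(\bar f, \bar\theta)).
$$
As a function of the coefficients $f_I$ and $\theta_{I,i}$, the number $\phi(\bar f,\bar\theta)$ is smooth along smooth curves, and so is smooth, the spaces being Fr\'echet \cite{K-M}. By the chain rule, $\phi(f,\theta)$ is a finite sum of terms, each smooth in $f(0)$ and multilinear in coefficients whose index sets $I$ or $I \cup \{i\}$ partition $\{1, \ldots, k\}$.

Now antisymmetrize over the permutations of the coordinates, which does not change $\phi$. A term containing $f_I$ or $\theta_{I,i}$ with $|I| \ge 2$ is fixed by a transposition, and disappears. Of $\theta_{\{l\},i}$ only the part antisymmetric in $l$ and $i$ survives. What remains is an alternating expression in $df$, $\theta$ and $d\theta = F_\theta - \frac12[\theta,\theta]$, as required.
\end{proof}

By the lemma we can define operators on Weil forms through their values. We put $(dw)(f,\theta) = d(w(f,\theta))$, and on $Q_\bullet$ we put
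$$
(\partial_0^*w)(f,\theta) = w(\partial_0 f, \theta^{g_1 \circ f}), \qquad
(\partial_i^*w)(f,\theta) = w(\partial_i f, \theta) \quad (i > 0).
$$
These operators preserve $W_+$. The notions of Section \ref{sec_deligne} thus apply to \textit{Weil cochains}, whose components of positive form degree are Weil forms. We write $\equiv$ for congruence modulo $W_+$. Identities between Weil forms hold also on infinite dimensional $S$, since forms are determined by their finite dimensional pull-backs.

For $f : S \to Q$ let $d_\theta f = df - f \cdot \theta$ be the covariant derivative. It satisfies $d_{\theta^g}(fg) = (d_\theta f)g$. Hence a $\Gamma$-invariant $k$-form $\eta$ on $Q$ defines a Weil form $\tilde\eta$ with
\begin{equation} \label{eq_tilde}
\tilde\eta(f,\theta)(v_1, \ldots, v_k) = \eta(d_\theta f(v_1), \ldots, d_\theta f(v_k)), \qquad \delta\tilde\eta = 0.
\end{equation}

We next differentiate the cocycle $c$. Put $\bW = W/W_+$, and represent its elements by Weil forms not involving $F_\theta$. Evaluation at $\theta = \mu$ identifies $\bW^k(M)$ with the left invariant $k$-forms on $M \times \Gamma$. On $Y_p \times \Gamma$ the functions $\gamma_i = \gamma g_1 \cdots g_i$ define a local diffeomorphism to $\Gamma^{p+1}$, so the forms $\theta_i = \gamma_i^*\mu$ identify each tangent space with $\g^{p+1}$. Thus an element of $\bW^k(Y_p)$ is a smooth family $w_y$, $y \in Y_p$, of alternating $k$-linear forms on $\g^{p+1}$. The face $\partial_i$ acts on $\g^{p+1}$ by omitting the $i$-th entry.

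Let $\epsilon_j$ be the degeneracies of $Y_\bullet$. We define $P : \bW^k(Y_{p+1}) \to \bW^k(Y_p)$ by
$$
(Pw)_y = \sum_{j=0}^p (-1)^j H_j^* w_{\epsilon_j y}, \qquad
H_j(\xi_0, \ldots, \xi_p) = (\underbrace{0, \ldots, 0}_{j+1}, \xi_j, \ldots, \xi_p),
$$
and put $P=0$ on $\bW^k(Y_0)$. For a smooth map $b : Y_m \to \T$ we define a Weil cochain $A(b)$ of degree $m$ by
\begin{equation} \label{eq_A}
A^0(b) = b, \qquad A^k(b) = -Pd'A^{k-1}(b) \in \bW^k(Y_{m-k}).
\end{equation}
We write $A = A(c)$.

\begin{lem} \label{lem_A}
{\bf (a)} We have $DA(b) \equiv A(\delta b)$. In particular $DA \equiv 0$.

{\bf (b)} Let $A'$ be a Weil cochain of degree $n$ on $Y_\bullet$ such that ${A'}^0 = c$ and $DA' \equiv 0$ in form degrees at most $n$. Then $A' \equiv A + Dm$ for a Weil cochain $m$ with $m^0 = 0$.
\end{lem}

\begin{proof}
The maps $(\epsilon_j, H_j)$ form the standard simplicial homotopy from $(y,\xi) \mapsto (y,0)$ to the identity of $Y_\bullet \times \g^{\bullet+1}$. The former map annihilates $k$-linear forms for $k \ge 1$, so that
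\begin{equation} \label{eq_P}
\delta P + P\delta = \id \quad \text{on } \bW^k(Y_\bullet), \qquad k \ge 1.
\end{equation}
For (a), put $E = DA(b)$. Then $E^0 = \delta b$, and in $\bW^k$ we have
$$
E^k = (\id - \delta P)d'A^{k-1}(b) = -Pd'\delta A^{k-1}(b) = -Pd'E^{k-1}.
$$
This is the recursion which defines $A(\delta b)$. For (b), let $e^k$ be the first component of $A' - A$ which is non-zero in $\bW$. Then $k \ge 1$ and $\delta e^k = 0$, so $e^k = \delta Pe^k$. We subtract $D(Pe^k)$ and repeat. When we reach $k=n$ the component vanishes, because $P=0$ on $Y_0$.
\end{proof}

The last component $A^n$ is a Lie algebra $n$-cocycle on $\g$, which we call the \textit{Lie algebra cocycle} of $c$. By (a), the cochain $A$ gives a cocycle when $\theta$ is flat. Its failure to do so in general is measured by
$$
Z = DA, \qquad Z^k \in W^k_+(Y_{n+1-k}).
$$
Note that $W^0_+ = W^1_+ = 0$. We use the same letters for the pull-backs of $A$ and $Z$ to $Q_\bullet$.

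\begin{dfn}
A \textit{splitting} of a $\Gamma$-manifold $Q$ is a sequence $\ell = (\ell^2, \ldots, \ell^n)$ with $\ell^k \in W^k_+(Q_{n-k})$ such that
\begin{equation} \label{eq_split}
\delta \ell^k + d'\ell^{k-1} + Z^k = 0 \qquad (2 \le k \le n),
\end{equation}
where $\ell^0 = \ell^1 = 0$. A splitting of a point is called a \textit{constant splitting}.
\end{dfn}

Equation (\ref{eq_split}) says that $A + \ell$ is a Deligne cocycle of Weil forms. Splittings pull back along equivariant maps, and the case of main interest is $Q = B$.

\begin{rem}
For $n=3$ the component $\ell^2$ is a function on $B \times Y_1 \times \g$, linear in the last variable, into which the curvature is inserted. It enters the gluing law (\ref{eq_conn}) of the 2-form potentials below as the adjustment term $\kappa(g,F)$ does in \cite{RSW, W3}. The difference is the dependence on the point of $B$.
\end{rem}

Let $\theta$ be a connection on $B$, $\ell$ a splitting of $B$, and $s$ a system of sections of $B_\bullet$. With $\theta_\alpha = s_\alpha^*\theta$, we define the \textit{obstruction cochain} $o$ by
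$$
o^k_{\alpha_0 \ldots \alpha_{n-k}} = (A^k + \ell^k)(s_{\alpha_0 \ldots \alpha_{n-k}}, \theta_{\alpha_0}) \qquad (0 \le k \le n).
$$

\begin{dfn}
A \textit{compatible connection} on a lifting $(s,h)$ consists of \v{C}ech $(n-1-k)$-cochains $\beta^k$ of $k$-forms, $1 \le k \le n-1$, such that
\begin{equation} \label{eq_conn}
\delta\beta^k + d'\beta^{k-1} = o^k, \qquad \beta^0 = h.
\end{equation}
Its \textit{scalar curvature} is given on $U_\alpha$ by $K_\alpha = o^n_\alpha - d\beta^{n-1}_\alpha$.
\end{dfn}

We close the section by comparing these notions with those of \cite{B1, Go}. Let $\h\Gamma$ be a central extension of $\Gamma$ by $\T$, with Maurer-Cartan form $\h\mu$, and let $\sigma : \g \to \Lie\,\h\Gamma$ be a continuous linear section. As in \cite{Go}, put
$$
\omega_\sigma(\xi,\xi') = [\sigma\xi, \sigma\xi'] - \sigma[\xi,\xi'], \qquad
Z_\sigma(g,\xi) = \Ad_g\sigma\xi - \sigma\Ad_g\xi,
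$$
and let $\nu_\sigma = \h\mu - \sigma\mu$ be the connection on the $\T$-bundle $\h\Gamma \to \Gamma$. We cover $\Gamma$ by local sections of this bundle, one of which preserves the unit and has derivative $\sigma$ there. A point of $Y_p$ is a point of $\Gamma^p$ with a choice of a local section at each of its edges, degenerate edges receiving the distinguished one. The sections define $\h g : Y_1 \to \h\Gamma$, and we take $c = \h g_{01}\h g_{12}\h g_{02}^{-1}$.

\begin{prop} \label{prop_two}
For this cocycle we have
$$
A^1 = -\h g^*\nu_\sigma - Z_\sigma(g^{-1},\theta), \qquad
A^2 = \tfrac12\omega_\sigma(\theta,\theta), \qquad
Z^2 = Z_\sigma(g^{-1}, F_\theta).
$$
Splittings of $B$ are Gomi's reduced splittings. Liftings, compatible connections, scalar curvatures and the obstruction cochain are those of Brylinski.
\end{prop}

\begin{proof}
The asserted expression for $A^1$ equals $u = \sigma(\theta^g) - (\sigma\theta)^{\h g}$. Transforming $\sigma\theta$ by both sides of $\h g_{01}\h g_{12} = c\,\h g_{02}$ gives $\delta u = -d\log c$. Since $Pu(\xi) = \sigma\xi - \sigma\xi = 0$, we obtain $A^1 = P\delta u = u$ from (\ref{eq_P}). The curvature of $\sigma\theta$ is $\sigma F_\theta + \frac12\omega_\sigma(\theta,\theta)$. Taking curvatures in $\sigma(\theta^g) = (\sigma\theta)^{\h g} + u$ therefore gives
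$$
\delta\big(\tfrac12\omega_\sigma(\theta,\theta)\big) - du = Z_\sigma(g^{-1},F_\theta).
$$
Hence $A^2 = Pdu = \frac12\omega_\sigma(\theta,\theta)$, and $Z^2$ is as stated. An element of $W^2_+(B)$ is a function $\ell(b,\xi)$ linear in $\xi \in \g$, and (\ref{eq_split}) reads
$$
\ell(b,\xi) = \ell(bg, \Ad_{g^{-1}}\xi) + Z_\sigma(g^{-1},\xi).
$$
This is the defining relation of a reduced splitting. Finally, $\delta h = s^*c$ says that the $\h g_{\alpha\beta}h_{\alpha\beta}^{-1}$ are transition functions of a $\h\Gamma$-bundle, and (\ref{eq_conn}) says that the $\sigma\theta_\alpha - \beta^1_\alpha$ define a connection on it. Brylinski's splitting sends $\sigma\xi + z$ to $\ell(b,\xi) + z$, so it sends the curvature of this connection to $K_\alpha$. The cochain $o$ is his cocycle for the local lifts $\h g_{\alpha\beta}$ and $\sigma\theta_\alpha$.
\end{proof}


\section{Bundle gerbes}
\label{sec_gerbe}

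We use the standard description of higher bundle gerbes by hypercovers, in which all circle bundles have been locally trivialized.

\begin{dfn}
A \textit{bundle $(n-1)$-gerbe} over $X$ is a hypercover $X_\bullet$ together with a smooth map $z : X_n \to \T$ such that $\delta z = 0$. A \textit{connection and curving} on it is a Deligne cocycle $\nabla = (z, \nabla^1, \ldots, \nabla^n)$. The $n$-form $\nabla^n$ on $X_0$ is the \textit{curving}.
\end{dfn}

A bundle gerbe in the sense of \cite{Mu} gives such data for $n=2$ once local sections of its circle bundle are chosen. In the convention of \cite{Go}, the forms $\nabla^1$ and $\nabla^2$ of the Deligne cocycle are the negatives of the connection form and of the curving.

\begin{prop} \label{prop_class}
A bundle $(n-1)$-gerbe with connection and curving has a class $[\nabla] \in H^n(X,\F^n)$, which is represented by $s^*\nabla$ for every system of sections $s$.
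\end{prop}

\begin{proof}
Let $\Z[X_p]$ be the sheaf of abelian groups on $X$ freely generated by the local sections of $X_p$. The hypercover condition shows on stalks that $\Z[X_\bullet]$ is a resolution of the constant sheaf $\Z$. Pulling $\nabla$ back by sections gives an $n$-cocycle in $\Hom(\Z[X_\bullet], \F^n)$, and hence a class in $\mathrm{Ext}^n(\Z,\F^n) = H^n(X,\F^n)$. A system of sections is a map over $\Z$, in degrees up to $n+1$, from the \v{C}ech resolution to $\Z[X_\bullet]$. So $s^*\nabla$ represents the same class.
\end{proof}

The image of $[\nabla]$ in $H^n(X,\un\T) \cong H^{n+1}(X,\Z)$ is the \textit{Dixmier-Douady class}. The forms $s_\alpha^*d\nabla^n$ glue to a closed $(n+1)$-form $\Xi$ on $X$, called the \textit{curvature}. Up to sign, $\Xi/2\pi\ii$ represents the Dixmier-Douady class in real cohomology \cite{B1}.


\section{Main results}
\label{sec_main}

\begin{dfn}
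The \textit{lifting bundle gerbe} of a principal $\Gamma$-bundle $B$ is the bundle $(n-1)$-gerbe $J_B = (B_\bullet, c)$.
\end{dfn}

We first prove that splittings exist. In view of the examples we treat a wider class of $\Gamma$-manifolds. We call $Q$ \textit{admissible} if there are a principal $\Gamma$-bundle $E \to N$ with $N$ nuclear, a compact Lie group $G$ whose action on $E$ commutes with $\Gamma$, and a $\Gamma$-equivariant map $E \to Q$ which is a principal $G$-bundle. A principal $\Gamma$-bundle over a nuclear base is admissible, with $G$ trivial.

\begin{lem} \label{lem_exact}
If $\Gamma$ is nuclear and $Q$ is admissible, then the complex $(W^k_+(Q_\bullet), \delta)$ is exact in positive degrees.
\end{lem}

\begin{proof}
We first treat $Q = E$, and put $E_{-1} = N$. For a manifold $M$ over $N$, let $C_q(M)$ be the space of global sections of the sheaf of $C^\infty_M$-modules freely generated by the local maps $M \to E_q$ over $N$. Its elements are locally finite sums $\sum \rho_i[\varphi_i]$, and they can be composed in the evident way. With $\partial = \sum(-1)^i[\partial_i]$ these sheaves form an exact complex, because $E_\bullet$ is a hypercover. So $C_\bullet(M)$ is exact if $M$ admits smooth partitions of unity, which is the case for $M = E_p$. We can therefore choose inductively $h_p \in C_{p+1}(E_p)$, $p \ge -1$, such that
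$$
\partial h_{-1} = \id, \qquad \partial h_p = \id - h_{p-1}\partial,
$$
the right hand side being a cycle by the preceding equation.

For $p, q \ge 0$, a local map $\varphi : E_p \to E_q$ over $N$ moves the $E$-coordinate by a unique $\Gamma$-valued function $g_\varphi$. It acts on Weil forms by $(\varphi^*w)(f,\theta) = w(\varphi f, \theta^{g_\varphi \circ f})$. This action is functorial, preserves $W_+$, and agrees with that of the faces. Since Weil forms make up sheaves of $C^\infty$-modules, the $h_p$ act as well. We obtain $w = h_p^*\delta w + \delta h_{p-1}^*w$ for $w \in W^k_+(E_p)$ and $p \ge 1$.

In general it suffices to show that $W^k_+(Q_\bullet)$ is a retract of $W^k_+(E_\bullet)$. The vector fields generating the action of $G$ on $E$ are $\Gamma$-invariant and pointwise independent. By the Hahn-Banach theorem and a partition of unity on $N$, there are real $\Gamma$-invariant 1-forms dual to a basis of them. A constant multiple $\upsilon$ of their product has integral 1 over each fiber of $E \to Q$.

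Given $f = (a,y) : S \to Q_p$ and $\theta$, form the finite dimensional $G$-bundle $S' = a^*E$ over $S$. Let $e : S' \to E$ be the canonical map, and use the letters $y$ and $\theta$ also for the pull-backs to $S'$. For $w \in W^k(E_p)$ put
$$
(Iw)(f,\theta) = \int_{S'/S} w((e,y),\theta) \wedge \tilde\upsilon(e,\theta),
$$
with $\tilde\upsilon$ as in (\ref{eq_tilde}). By Lemma \ref{lem_natural}, $Iw$ is a Weil form and $I$ preserves $W_+$. Clearly $I$ commutes with $\partial_i^*$ for $i > 0$. It commutes with $\partial_0^*$ because $e \mapsto eg_1$ identifies $a^*E$ with $(ag_1)^*E$ and $\tilde\upsilon(eg_1,\theta^{g_1}) = \tilde\upsilon(e,\theta)$. Finally, $\theta$ vanishes on the fibers of $S'$, so $\tilde\upsilon(e,\theta)$ has fiber integral 1. Thus $I$ is a left inverse of the pull-back from $Q_\bullet$ to $E_\bullet$.
\end{proof}

\begin{thm} \label{thm_exist}
Let $c$ be any smooth $n$-cocycle on a nuclear Lie group $\Gamma$, and let $Q$ be admissible, for instance a principal $\Gamma$-bundle over a nuclear manifold.

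{\bf (a)} There exists a splitting of $Q$.

{\bf (b)} Given one splitting $\ell$, the splittings of $Q$ are exactly the cochains $\ell + Dm + \eta$, where $m$ is a cochain of degree $n-1$ in $W_+(Q_\bullet)$ and $\eta \in W^n_+(Q)$ satisfies $\delta\eta = 0$.
\end{thm}

\begin{proof}
For (a), suppose that (\ref{eq_split}) has been solved below the form degree $k \le n$. The cochain $Z + D(\ell^2 + \cdots + \ell^{k-1})$ is $D$-closed and vanishes in form degrees less than $k$. So its component $Z^k + d'\ell^{k-1} \in W^k_+(Q_{n+1-k})$ is $\delta$-closed. Since $n+1-k \ge 1$, Lemma \ref{lem_exact} provides $\ell^k$.

For (b), the cochains listed clearly satisfy (\ref{eq_split}). Conversely, the first non-zero component of the difference of two splittings is $\delta$-closed. If its form degree $k$ is less than $n$, then it equals $\delta m^k$, and we subtract $Dm^k$. At the end there remains a $\delta$-closed element of $W^n_+(Q)$.
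\end{proof}

From now on $\Gamma$ need not be nuclear unless we say so. For a connection $\theta$ on $B$ and $w \in W^k(B_p)$, we denote by $w(\theta)$ the form $w(\id, \pr_B^*\theta)$ on $B_p$.

\begin{thm} \label{thm_construct}
Let $\theta$ be a connection on $B$ and $\ell$ a splitting of $B$. Then
$$
\nabla_{\theta,\ell} = \big( c, \ A^1(\theta), \ A^2(\theta) + \ell^2(\theta), \ \ldots, \ A^n(\theta) + \ell^n(\theta) \big)
$$
is a connection and curving on $J_B$, natural under pull-back. Its curvature is given by $\pi^*\Xi = (Z^{n+1} + d\ell^n)(\theta)$, in which every term contains $F_\theta$.
\end{thm}

\begin{proof}
The connection property of $\theta$ says that $\partial_0^*\pr_B^*\theta = (\pr_B^*\theta)^{g_1}$. The other faces preserve $\pr_B^*\theta$. So $w \mapsto w(\theta)$ commutes with $\delta$ and with $d$, and sends the Deligne cocycle $A+\ell$ to a Deligne cocycle. It also commutes with pull-back along bundle maps. The formula for $\Xi$ follows from $dA^n = Z^{n+1}$.
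\end{proof}

\begin{thm} \label{thm_main}
Let $c$ be a smooth $n$-cocycle on $\Gamma$, and let $B$ be a $\Gamma$-bundle over $X$ with a connection $\theta$ and a splitting $\ell$.

{\bf (a)} The obstruction cochain $o$ is a cocycle, and its class in $H^n(X,\F^n)$ is the Deligne class of $(J_B, \nabla_{\theta,\ell})$. In particular it does not depend on $s$.

{\bf (b)} Every lifting of $B$ has a compatible connection. The scalar curvature of any compatible connection is a global $n$-form $K$ on $X$, and $dK = \Xi$.

{\bf (c)} For $\rho \in \ii\Omega^n(X)$, there is a lifting with a compatible connection of scalar curvature $\rho$ if and only if $[\nabla_{\theta,\ell}] = [\rho]$.
\end{thm}

\begin{proof}
The $B$-coordinate of $s_{\alpha_0 \ldots \alpha_p}$ is $s_{\alpha_0}$. Hence $o = s^*\nabla_{\theta,\ell}$, and (a) follows from Theorem \ref{thm_construct} and Proposition \ref{prop_class}.

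For (b), suppose that (\ref{eq_conn}) holds below the form degree $k \le n$. Then $o^k - d'\beta^{k-1}$ is the first possibly non-zero component of the Deligne cocycle $o - D(\beta^0 + \cdots + \beta^{k-1})$, so it is a \v{C}ech cocycle of degree $n-k$. For $k<n$, a partition of unity writes it as $\delta\beta^k$. For $k=n$, it is the scalar curvature, which is therefore global. We have $dK = do^n = \Xi$.

A lifting with a compatible connection of scalar curvature $\rho$ is a solution of $D\beta = o - (0, \ldots, 0, \rho)$ for some system of sections. By (a) and Theorem \ref{thm_deligne}, a solution exists exactly when $[\nabla_{\theta,\ell}] = [\rho]$.
\end{proof}

By Proposition \ref{prop_two}, the case $n=2$ is the main theorem of \cite{Go}. The next statement corresponds to the independence of $\sigma$ proved there.

\begin{prop}
Let $c' = c + \delta b$ with $b : Y_{n-1} \to \T$. Then $\ell \mapsto \ell' = \ell + DA(b) - A(\delta b)$ is a bijection from the splittings for $c$ to those for $c'$, and it preserves the Deligne class for every $\theta$.
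\end{prop}

\begin{proof}
By Lemma \ref{lem_A}(a) the cochain $\ell'$ lies in $W_+$, and we have $A(c') + \ell' = A(c) + \ell + DA(b)$.
\end{proof}

If $\theta$ is flat, then $\nabla_{\theta,\ell} = A(\theta)$ does not involve $\ell$. For parallel sections $s_\alpha$ we get $o = (s^*c, 0, \ldots, 0)$ with $s^*c$ locally constant. This is the usual characteristic class of a flat bundle defined by a group cocycle. We now show that Theorem \ref{thm_construct} gives all natural ways of extending $A(\theta)$ to arbitrary connections.

\begin{thm} \label{thm_unique}
{\bf (a)} Fix a $\Gamma$-bundle $B$ over $X$. Suppose that a connection and curving $\nabla(\varphi,\theta)$ on $J_{\varphi^*B}$ is assigned to every map $\varphi : S \to X$ with $S$ finite dimensional and every connection $\theta$ on $\varphi^*B$. Suppose that the assignment is compatible with pull-backs in $S$, and that $\nabla(\varphi,\theta) = A(\theta)$ for flat $\theta$. Then there is a unique splitting $\ell$ of $B$ such that $\nabla(\varphi,\theta) = \nabla_{\theta,\varphi^*\ell}$ for all $\varphi$ and $\theta$.

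{\bf (b)} Suppose that a connection and curving $\nabla(B,\theta)$ on $J_B$ is assigned to every $\Gamma$-bundle with connection over a finite dimensional manifold, compatibly with connection preserving bundle maps. Then there are a constant splitting $\ell$ and a Weil cochain $m$ on $Y_\bullet$ such that $\nabla(B,\theta) = \nabla_{\theta,\ell} + Dm(\theta)$ for all $B$ and $\theta$.
\end{thm}

\begin{proof}
For (a), let $f : S \to B_{n-k}$ and $\vartheta \in \Omega^1(S;\g)$ be given, and let $\varphi : S \to X$ be the map induced by $f$. Then $f$ defines a section $\bar f$ of $(\varphi^*B)_{n-k}$, and in particular a section of $\varphi^*B$. Let $\theta$ be the connection whose pull-back by the latter section is $\vartheta$, and put
$$
w^k(f,\vartheta) = \bar f^*\nabla^k(\varphi,\theta).
$$
By Lemma \ref{lem_natural}, this defines $w^k \in W^k(B_{n-k})$.

Now let $(\varphi,\theta)$ be arbitrary, and let $t : S' \to (\varphi^*B)_{n-k}$ be a map from a finite dimensional manifold. Naturality for the induced map $S' \to S$ gives $t^*\nabla^k(\varphi,\theta) = w^k(f_t, t^*\theta)$, where $f_t : S' \to B_{n-k}$ is induced by $t$. Hence $\nabla(\varphi,\theta) = (\varphi^*w)(\theta)$. Every pair $(f,\vartheta)$ with $f : S \to B_p$ arises from a section $\bar f$ as above, so the cocycle conditions for the $\nabla(\varphi,\theta)$ imply that $w$ is a Deligne cocycle. The condition for flat $\theta$ and Lemma \ref{lem_natural} show that $\ell = w - A$ lies in $W_+$. So $\ell$ is a splitting, and it is unique because the displayed formula recovers $w$.

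For (b), the same construction with the trivial bundle $S \times \Gamma$ gives a Deligne cocycle $w$ of Weil forms on $Y_\bullet$ such that $w^0 = c$ and $\nabla(B,\theta) = w(\theta)$. By Lemma \ref{lem_A}(b) there is $m$ such that $\ell = w - A - Dm$ lies in $W_+$. This $\ell$ is a constant splitting.
\end{proof}

\begin{cor} \label{cor_constant}
If an assignment as in Theorem \ref{thm_unique}(b) exists, then the Lie algebra cocycle $A^n$ is transgressive: there is $\ell^n \in W^n_+(\mathrm{pt})$ such that $d(A^n + \ell^n)$ is an invariant polynomial in $F_\theta$. This polynomial gives the curvature of $\nabla(B,\theta)$. If $n$ is even, then $A^n$ is a coboundary.
\end{cor}

\begin{proof}
For a constant splitting $\ell$, the Weil form $d(A^n+\ell^n)$ is $\delta$-closed, that is, invariant under $\theta \mapsto \theta^g$. At any point we can choose $g$ with value 1 such that $\theta^g$ vanishes there. So the form is an invariant polynomial in $F_\theta$ alone. If $n$ is even, it has odd degree and vanishes. Integrating $(A^n+\ell^n)(t\theta)$ over $t \in [0,1]$ then gives a Weil form with differential $A^n+\ell^n$, and we reduce modulo $W_+$.
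\end{proof}

Finally we determine which Deligne classes occur. Let $\ad B = B \times_{\Ad} \g$ be the adjoint bundle.

\begin{lem} \label{lem_generic}
Suppose that $\dim X = d < \infty$ and $d(d+1)/2 \le \dim\Gamma \le \infty$. Then $B$ has a connection whose curvature $\Lambda^2T_xX \to (\ad B)_x$ is injective for every $x$.
\end{lem}

\begin{proof}
We may assume that $X$ is connected and $d \ge 2$. Choose a subspace $V \subset \g$ of dimension $d(d+1)/2$ and a continuous projection $\pr : \g \to V$. The non-injective maps in $\Hom(\Lambda^2\R^d, V)$ form a finite union $\Sigma$ of submanifolds of codimension at least $\dim V - d(d-1)/2 + 1 = d+1$. Take a locally finite sequence of charts $O_i$ trivializing $B$, compact sets $C_i \subset O_i$ covering $X$, and functions $\chi_i$ with compact support in $O_i$ which equal 1 near $C_i$.

Suppose that $F_\theta$ is injective on $C_1 \cup \cdots \cup C_{i-1}$. Consider $\theta + \chi_i a$, where $a$ runs over the finite dimensional space of $V$-valued 1-forms on $O_i$ with affine coefficients. For $x$ near $C_i$, the map $(x,a) \mapsto \pr\, F_{\theta+a}(x)$ is a submersion, because we can vary $da$ arbitrarily while fixing $a(x)$. The inverse image of $\Sigma$ thus has codimension greater than $d$, and its projection to the space of the $a$ has measure zero. For a small $a$ outside this projection, the new curvature is injective on $C_i$, and by compactness it stays injective on $C_1 \cup \cdots \cup C_{i-1}$. The successive modifications are locally finite, so they define the required connection.
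\end{proof}

\begin{thm} \label{thm_realize}
Let $X$ have finite dimension $d$, and let $\ell_0$ be a splitting of $B$.

{\bf (a)} Suppose that $\Gamma$ is nuclear, and fix $\theta$. As $\ell$ varies, the classes $[\nabla_{\theta,\ell}]$ are exactly the classes $[\nabla_{\theta,\ell_0}] + [\lambda \wedge F_\theta]$, where $\lambda$ is an $(n-2)$-form on $X$ with values in $\Hom(\ad B, \ii\R)$.

{\bf (b)} Suppose that $d(d+1)/2 \le \dim\Gamma \le \infty$. Then there is a connection $\theta$, independent of $n$ and $c$, such that every class in $H^n(X,\F^n)$ which refines the Dixmier-Douady class of $J_B$ equals $[\nabla_{\theta,\ell}]$ for some splitting $\ell$.
\end{thm}

\begin{proof}
For any $\Gamma$, a form $\lambda$ as in (a) defines $\eta_\lambda \in W^n_+(B)$ by $\eta_\lambda(f,\vartheta) = (\pi f)^*\lambda \wedge [f, F_\vartheta]$, where $[b,\xi]$ denotes a point of $\ad B$. We have $\delta\eta_\lambda = 0$. So $\ell_0 + \eta_\lambda$ is a splitting, and its class is $[\nabla_{\theta,\ell_0}] + [\lambda \wedge F_\theta]$.

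If $\Gamma$ is nuclear, then every splitting has the form $\ell_0 + Dm + \eta$ of Theorem \ref{thm_exist}(b). Its class differs from that of $\ell_0$ by the global form with local expressions $\eta(s_\alpha,\theta_\alpha)$. Each term of this expression contains the curvature, so it can be written as $\lambda_\alpha \wedge F_\theta$. We patch the $\lambda_\alpha$ by a partition of unity and obtain (a).

For (b), take $\theta$ as in Lemma \ref{lem_generic}. By the Hahn-Banach theorem, near each point there are sections of $\Hom(\ad B,\ii\R)$ whose values on $F_\theta$ form a frame of the 2-forms. Hence every $n$-form equals $\lambda \wedge F_\theta$ locally, and by a partition of unity globally. The assertion follows from the first paragraph and Theorem \ref{thm_deligne}.
\end{proof}

\begin{cor}
Let $X$ be finite dimensional, and let $\mathcal{H}$ be a separable infinite dimensional Hilbert space. Every class in $H^2(X,\F^2)$ is the class of Gomi's connection and curving on the lifting bundle gerbe of a $PU(\mathcal{H})$-bundle with connection and splitting.
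\end{cor}

\begin{proof}
In the norm topology $PU(\mathcal H)$ is a Banach Lie group, and $U(\mathcal H)$ is contractible \cite{Ku}. So every class in $H^3(X,\Z)$ is the lifting obstruction of a $PU(\mathcal H)$-bundle, which may be taken smooth \cite{M-W}. Reduced splittings exist locally and can be patched by a partition of unity on $X$. Now apply Theorem \ref{thm_realize}(b) and Proposition \ref{prop_two}.
\end{proof}


\section{Examples}
\label{sec_example}

We call an equivariant map $\Phi : B \to Q$ a \textit{Higgs field} with values in $Q$. Once a splitting of $Q$ is chosen, every Higgs field gives a splitting of $B$ by pull-back. The connection and curving on $J_B$ are then given by a fixed formula in $\theta$, $F_\theta$, $\Phi$ and $d\Phi$.

\begin{prop} \label{prop_higgs}
In each of the following cases, $Q$ has a splitting for every smooth cocycle on $\Gamma$, of any degree.

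{\bf (a)} $\Gamma$ is finite dimensional, $G \subset \Gamma$ is a compact subgroup, and $Q = G \backslash \Gamma$.

{\bf (b)} $\Gamma = LG$ is the loop group of a compact connected Lie group, and $Q = \Omega^1(S^1; \Lie\, G)$ with the gauge action.
\end{prop}

\begin{proof}
By Theorem \ref{thm_exist} it suffices to check that $Q$ is admissible. For (a), take $E = \Gamma$ over a point. For (b), let $E$ be the manifold of smooth maps $p : \R \to G$ such that $p(t+2\pi)p(t)^{-1}$ is constant. This constant makes $E$ a principal $LG$-bundle over $G$. The group $G$ acts on $E$ from the left, and $p \mapsto p^{-1}dp$ is an equivariant principal $G$-bundle $E \to Q$.
\end{proof}

In case (a) a Higgs field is a reduction of $B$ to $G$. It exists when $\Gamma$ has finitely many components and $G$ is maximal compact. In case (b) it is a Higgs field in the sense of \cite{Mu-S}. For the loop bundle $B = LB'$ of a $G$-bundle $B'$, a connection on $B'$ gives both a connection on $B$ and, by restriction to loops, a Higgs field. Thus the observation of \cite{Go}, that a connection on $B'$ suffices for the Kac-Moody extension, holds for all smooth cocycles on $LG$.

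The Higgs field cannot be omitted, even for a simple group. Take $\Gamma = SL(2,\R)$. The group $H^6(N\Gamma,\un\R)$ vanishes by van Est's theorem (see \cite{Me-S}), because $SO(2)\backslash\Gamma$ has dimension 2. By the exponential sequence there is a smooth 5-cocycle whose lifting obstruction is the cube $e^3$ of the Euler class. There is no non-zero invariant cubic polynomial on $\mathfrak{sl}(2,\R)$, so by Corollary \ref{cor_constant} a construction from $\theta$ alone would have $\Xi = 0$. This is impossible, since $e^3 \ne 0$ in real cohomology for the tautological plane bundle over $\C P^3$. By Proposition \ref{prop_higgs}, a connection and a fiber metric suffice.

\medskip

We end with a family in which the class can be computed. Let $\Gamma$ act by affine maps on an affine Fr\'echet space $Q$, and let $\varpi$ be a closed invariant $n$-form on $Q$. For maps $a_0, \ldots, a_p : S \to Q$ we define an $(n-p)$-form on $S$ by
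$$
I(a_0, \ldots, a_p) = \int_{\Delta^p} \Big( \sum_i t_i a_i \Big)^*\varpi,
$$
with the directions along $\Delta^p$ written first. Stokes' formula reads
\begin{equation} \label{eq_stokes}
\sum_i (-1)^i I(a_0, \ldots, \h{a_i}, \ldots, a_p) + (-1)^p dI(a_0, \ldots, a_p) = 0.
\end{equation}
Fix $a_* \in Q$. Following the method of Dupont \cite{D}, we obtain a smooth cocycle on $Y_\bullet = N\Gamma$ by
$$
c(g_1, \ldots, g_n) = \exp I(a_*\gamma_0^{-1}, \ldots, a_*\gamma_n^{-1}), \qquad \gamma_i = \gamma g_1 \cdots g_i.
$$
The right hand side is independent of $\gamma \in \Gamma$, by invariance of $\varpi$.

\begin{prop} \label{prop_affine}
For this cocycle there is a splitting $\ell$ of $Q$ such that, for every $(B,\theta)$ and every Higgs field $\Phi : B \to Q$, the class of $\nabla_{\theta,\Phi^*\ell}$ is $[\rho]$, where
$$
(\pi^*\rho)(v_1, \ldots, v_n) = \varpi(d_\theta\Phi(v_1), \ldots, d_\theta\Phi(v_n)).
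$$
\end{prop}

\begin{proof}
We define cochains $A'$ in $\bW(Y_\bullet)$ and $m$ in $\bW(Q_\bullet)$ by giving their components in simplicial degree $p$ as invariant forms:
$$
{A'}^{\,n-p} = I(a_*\gamma_0^{-1}, \ldots, a_*\gamma_p^{-1}), \qquad
m^{n-1-p} = I(a\gamma_0^{-1}, a_*\gamma_0^{-1}, \ldots, a_*\gamma_p^{-1}).
$$
Here $a$ is the $Q$-coordinate, and the components of form degree 0 are exponentiated. The function $a\gamma_0^{-1}$ is preserved by all faces. So (\ref{eq_stokes}) gives $DA' \equiv 0$ and $A' - Dm \equiv (a\gamma_0^{-1})^*\varpi \equiv \tilde\varpi$. By Lemma \ref{lem_A}(b) we have $A \equiv \tilde\varpi + Dm'$ for some Weil cochain $m'$. Since $\delta\tilde\varpi = 0$, the cochain $\ell = \tilde\varpi + Dm' - A$ is a splitting. The cocycle $\nabla_{\theta,\Phi^*\ell}$ differs from $\tilde\varpi(\Phi,\theta) = \pi^*\rho$ by a coboundary.
\end{proof}

First let $\Gamma = \R^n$ act on itself by translations, with $\varpi = \ii\,dx_1 \wedge \cdots \wedge dx_n$. The Lie algebra complex has zero differential, so $A^n = {A'}^n = \pm\ii\,\theta^1 \wedge \cdots \wedge \theta^n$. Since $d\theta^j = F^j$, the part of $d(A^n+\ell^n)$ which is linear in the curvature is $dA^n$, for any $\ell^n \in W^n_+(\mathrm{pt})$. It involves $\theta$, so $A^n$ is not transgressive. By Corollary \ref{cor_constant}, for every $n \ge 2$ this cocycle admits no construction from $\theta$ alone, while Theorems \ref{thm_exist} and \ref{thm_main} apply to it.

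Next let $\Gamma$ be the group of orientation preserving diffeomorphisms of a closed oriented $(n-1)$-manifold $M$. The positive volume forms on $M$ make up an affine space $Q$, on which $u \in C^\infty(M,\R)$ acts as multiplication by $e^u$. The formula
$$
\varpi(u_1, \ldots, u_n) = \ii\int_M u_1 \, du_2 \wedge \cdots \wedge du_n
$$
defines a constant invariant $n$-form on $Q$. Up to normalization, $c$ is the exponential of the Bott-Thurston cocycle \cite{Bo}, which for $n=2$ defines the Virasoro group. A $\Gamma$-bundle with connection is an oriented $M$-bundle with a horizontal distribution, and a Higgs field is a fiberwise volume form. For $v \in T_xX$ let $\mathrm{div}(v)$ be the function on the fiber $M_x$ given by the divergence of the horizontal lift of $v$ with respect to this volume form. By Proposition \ref{prop_affine}, the obstruction class of the geometric lifting problem is $[\rho]$, where
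$$
\rho(v_1, \ldots, v_n) = \ii\int_{M_x} \mathrm{div}(v_1) \; d\,\mathrm{div}(v_2) \wedge \cdots \wedge d\,\mathrm{div}(v_n).
$$


\end{document}
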